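\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the phase transition in site percolation\\ on pseudo-random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich proved that site percolation on an $(n,d,\lambda)$-graph with small $\lambda/d$ has a phase transition at $p=1/d$. At $p=(1-\eps)/d$ all components have at most logarithmic size. At $p=(1+\eps)/d$ there are a component of size at least $\eps n/d$ and a path of length at least $\eps^2n/(5d)$. We give a short proof whose supercritical part rests on one variance bound and one application of the expander mixing lemma. With no extra work it gives an induced path of length $\eps^2n/(3d)$, and it needs only $\lambda/d\le\eps/100$. This linear dependence on $\eps$ is best possible.
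\end{abstract}

\section{Introduction}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the first, are at most $\lambda$ in absolute value. Given a graph $G=(V,E)$, declare each vertex \emph{open} independently with probability $p$, and let $R$ be the set of open vertices. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. We prove the following.

\begin{theorem}\label{thm:sub}
Fix $0<\eps\le1$. Let $G$ be an $n$-vertex graph of maximum degree at most $d$, and let $p=(1-\eps)/d$. Then whp every component of $G[R]$ has fewer than $\frac{4}{\eps^2}\ln n$ vertices.
\end{theorem}

\begin{theorem}\label{thm:super}
Fix $0<\eps\le 1/100$. Let $G$ be an $(n,d,\lambda)$-graph with $d=o(n)$ and $\lambda/d\le\eps/100$, and let $p=(1+\eps)/d$. Then whp $G[R]$ contains
\begin{enumerate}
\item[(i)] an induced path of length at least $\eps^2n/(3d)$, and
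\item[(ii)] a component with at least $\eps n/d$ vertices.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1--3 of Krivelevich \cite{K}. As in that paper, $d$ may be bounded or unbounded.

\paragraph{Previous work.}
Krivelevich \cite{K} proved Theorem~\ref{thm:sub}. For small $\eps$ and $\lambda/d<\delta(\eps)$, he also proved (ii) and found a path, not necessarily induced, of length $\eps^2n/(5d)$. He combines the depth-first search of Krivelevich and Sudakov \cite{KS} with a key lemma: whp \emph{every} subset of $R$ of the relevant size has nearly optimal vertex expansion in $G$. The lemma is proved by enumerating non-expanding sets in the manner of Alon and R\"odl \cite{AR}, and the resulting union bound requires $\delta(\eps)=\eps^{\Theta(1/\eps)}$.

Diskin and Krivelevich \cite{DK} refined this enumeration and found the asymptotic size of the giant component. Using several results of \cite{DK} to bound the excess of $G[R]$, Diskin, Krivelevich, Markbreit and Zhukovskii \cite[Theorem 2]{DKMZ} proved (i) for small $\eps$ and $\lambda/d\le\eps^{24/\eps^{12}}$.

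More recently, Diskin, Krivelevich and Markbreit \cite{DKM} showed that, when $d\to\infty$, all components other than the giant have size $O(\log (n/d))$. Their lemma excluding components of intermediate size is the closest precursor of our argument. In a breadth-first search, it labels each vertex good or bad when it is queried, according to its number of new neighbours. It then bounds the number of bad vertices by edge expansion, and applies Chernoff bounds in three ranges of time. That lemma does not produce long paths.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{thm:super}. The searches in \cite{K,DK,DKMZ} test a vertex and then put it on the stack if it is open. We put vertices on the stack untested, and test them as they come off. This has two consequences.
\begin{itemize}
\item The number of vertices that a test would add to the stack is known before the test. So the search grows by about $p$ times a count of \emph{edges} leaving the tested vertices, open or not. There are linearly many tested vertices, so the mixing lemma applies directly. It is too weak for the $O(n/d)$ open vertices alone, which is why \cite{K} needs its key lemma.
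\item The whole stack lies in the neighbourhood of one induced open path. So a single lower bound on the size of the stack gives both (i) and (ii).
\end{itemize}
The proof uses no vertex-expansion lemma, no good and bad vertices, no union bound over sets, no exponential tail bound and no sprinkling. It also improves the condition on $\lambda/d$ to the optimal order, as Section~\ref{sec:sharp} shows. We do not address the uniqueness results of \cite{DK,DKM}.

Following the size of an exploration by a random walk or martingale is classical for random graphs \cite{Karp,Aldous,NP}. Depth-first searches were used to find induced paths in \cite{Suen,DGK,DKMZ}. Our proof of Theorem~\ref{thm:sub} is essentially that of \cite{K}, and is included for completeness.

\paragraph{Tools.}
We use two textbook facts. The first is Kolmogorov's maximal inequality: a martingale $M_0,\dots,M_n$ satisfies $\P(\max_t|M_t|\ge z)\le \E M_n^2/z^2$ for all $z>0$.

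The second is the expander mixing lemma \cite{AC}. Let $e(B,A)$ count the ordered pairs of adjacent vertices in $B\times A$. In an $(n,d,\lambda)$-graph, $e(B,A)\le \frac dn|B||A|+\lambda\sqrt{|B||A|}$ for all $A,B\subseteq V$. Since $e(B,V)=d|B|$, this gives
\begin{equation}\label{eq:mix}
e(B,V\setminus A)\ \ge\ d|B|\Big(1-\frac{|A|}{n}\Big)-\lambda|A|\qquad\text{whenever }B\subseteq A .
\end{equation}

\section{The search}

We keep a stack of vertices, initially empty. A vertex is \emph{reached} once it has been pushed on the stack. All choices follow a fixed order of $V$. For $t=1,\dots,n$, step $t$ is as follows.
\begin{enumerate}
\item If the stack is empty, push an unreached vertex and call it a \emph{root}.
\item Pop the top vertex $v_t$ and \emph{test} it: put $X_t=1$ if it is open, and $X_t=0$ otherwise.
\item If $v_t$ is open, push all its unreached neighbours and call them its \emph{children}.
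\end{enumerate}
Each vertex is tested exactly once, and $v_t$ is determined by $X_1,\dots,X_{t-1}$. Hence $X_1,\dots,X_n$ are independent Bernoulli$(p)$ variables. Let $A_t$ be the set of reached vertices and $S_t$ the stack after step $t$, with $A_0=S_0=\emptyset$. Then
\[
|S_t|=|A_t|-t .
\]
Divide the steps into \emph{epochs}, starting a new epoch whenever a root is chosen.

\begin{lemma}\label{lem:search}
Let $G$ have maximum degree at most $d$.
\begin{enumerate}
\item[(a)] The open vertices tested in an epoch, if there are any, form a component of $G[R]$.
\item[(b)] If $S_t\neq\emptyset$, then $G[R]$ has an induced path with at least $|S_t|/d$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Parents are open, so the open vertices of an epoch are joined to its root in $G[R]$. When the epoch ends, all their neighbours have been tested. So no edge joins them to a vertex of a later epoch.

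(b) After every step the following holds: if $y$ is at or below $z$ in the stack, then the parent of $y$ is a proper ancestor of $z$. Indeed, popping preserves this property. So does pushing the children of $v$, because all older entries were below $v$.

Let $u_1,\dots,u_\ell$ be the proper ancestors of the top vertex of $S_t$, starting from the root. They form a path in $G[R]$. Every vertex of $S_t$ is a child of some $u_i$, so $|S_t|\le \ell d$. All neighbours of $u_i$ are reached by the end of the step that tests $u_i$, while $u_{i+2},\dots,u_\ell$ are reached later. So the path is induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $m=\lceil 4\eps^{-2}\ln n\rceil$, and suppose that some component has at least $m$ vertices. Its epoch finds $m$ open vertices within its first $1+(m-1)d\le md$ steps. So $\sum_{i\in I}X_i\ge m$ for one of the $n$ intervals $I=\{j,\dots,\min(j+md-1,n)\}$. By Markov's inequality applied to $(1+\eps)^{\sum_{i\in I}X_i}$, the probability of this is at most
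\[
n\,\frac{(1+\eps p)^{md}}{(1+\eps)^m}\le n\,e^{m(\eps-\eps^2)-m(\eps-\eps^2/2)}=n\,e^{-m\eps^2/2}\le\frac1n.\qedhere
\]
\end{proof}

\section{The supercritical phase}

For $x\in[0,1]$ let $a(x)=|A_{\lfloor xn\rfloor}|/n$.

\begin{lemma}\label{lem:growth}
Fix $c,\delta>0$ and an integer $k\ge1$. Let $G$ be an $(n,d,\lambda)$-graph with $d=o(n)$ and $\lambda/d\le\delta$, and let $p=c/d\le1$. Then whp, uniformly for $x\in[0,1]$,
\[
a(x)\ \ge\ \frac{1-(1+cx/k)^{-k}}{1+kc\delta}-o(1).
\]
\end{lemma}

\begin{proof}
Let $D_i\le d$ be the number of neighbours of $v_i$ outside $A_{i-1}$. Step $i$ pushes exactly $X_iD_i$ children. Since $D_i$ is determined by $X_1,\dots,X_{i-1}$, the sums
\[
M_t=\sum_{i\le t}(X_i-p)D_i
\]
form a martingale, and $\E M_n^2\le npd^2=cdn=o(n^2)$. By Kolmogorov's inequality, whp $\max_t|M_t|\le (d/n)^{1/4}n=o(n)$. Assume this holds. The rest of the proof is deterministic.

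Let $s\le t$ and $B=\{v_{s+1},\dots,v_t\}\subseteq A_t$. The sets $A_i$ increase, so $\sum_{s<i\le t}D_i\ge e(B,V\setminus A_t)$. By \eqref{eq:mix},
\begin{equation}\label{eq:step}
|A_t|-|A_s|\ \ge\ p\sum_{s<i\le t}D_i+M_t-M_s\ \ge\ c(t-s)\Big(1-\frac{|A_t|}{n}\Big)-c\delta|A_t|-o(n).
\end{equation}
Cut $[0,x]$ into $k$ equal parts, and put $b_j=1-a(jx/k)$ for $0\le j\le k$. Apply \eqref{eq:step} with $s=\lfloor (j-1)xn/k\rfloor$ and $t=\lfloor jxn/k\rfloor$, and divide by $n$. As $|A_t|/n\le a(x)$, we get
\[
b_{j-1}-b_j\ge \frac{cx}{k}\,b_j-c\delta a(x)-o(1),
\qquad\text{so}\qquad
b_j\le\frac{b_{j-1}}{1+cx/k}+c\delta a(x)+o(1).
\]
Since $b_0=1$, it follows that $1-a(x)=b_k\le(1+cx/k)^{-k}+kc\delta a(x)+o(1)$. This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Apply Lemma~\ref{lem:growth} with $c=1+\eps$, $\delta=\eps/100$ and $k=5$. Taylor's theorem gives $(1+y/5)^{-5}\le1-y+0.6y^2$ for $y\ge0$. So whp, for all $x\in[0,\eps]$,
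\[
a(x)\ \ge\ (1-5c\delta)(cx-0.6c^2x^2)-o(1)\ \ge\ cx-0.65c^2\eps x-o(1).
\]
Since $c\le1.01$, we have $0.65c^2<0.664$. Therefore
\begin{equation}\label{eq:stack}
|S_{\lfloor xn\rfloor}|\ \ge\ (a(x)-x)n\ \ge\ \big(0.336\,\eps x-o(1)\big)n\qquad\text{for all }x\in[0,\eps].
\end{equation}

(i) Take $x=\eps$ in \eqref{eq:stack}. Lemma~\ref{lem:search}(b) gives an induced path with at least $(0.336\,\eps^2-o(1))n/d$ vertices. As $n/d\to\infty$, its length exceeds $\eps^2n/(3d)$ for large $n$.

(ii) By \eqref{eq:stack}, the stack is nonempty after every step from $s=\lfloor\eps^2n/2\rfloor$ to $t=\lfloor\eps n\rfloor$. So these steps lie in one epoch, and Lemma~\ref{lem:search}(a) gives a component with at least $\sum_{s<i\le t}X_i$ vertices. This sum is binomial, with mean
\[
(1+o(1))\,(1+\eps)\Big(1-\frac\eps2\Big)\frac{\eps n}{d}\ \longrightarrow\ \infty .
\]
Since $(1+\eps)(1-\eps/2)>1$, Chebyshev's inequality shows that whp the sum exceeds $\eps n/d$.
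\end{proof}

\section{The spectral condition is sharp}\label{sec:sharp}

The proofs of the main theorems are now complete. We add that the case $k=1$ of Lemma~\ref{lem:growth} shows that percolation is supercritical above $1/(d-\lambda)$, and that this bound cannot be improved in general.

\begin{theorem}\label{thm:sharp}
Fix $0<\delta<1$ and $c>0$, and let $p=c/d\le1$.
\begin{enumerate}
\item[(a)] Suppose $c(1-\delta)>1$. There is $\gamma=\gamma(c,\delta)>0$ such that, for $(n,d,\lambda)$-graphs with $d=o(n)$ and $\lambda/d\le\delta$, whp $G[R]$ has an induced path of length at least $\gamma n/d$.
\item[(b)] Suppose $c(1-\delta)<1$ and $\delta=1/r$ for an integer $r\ge2$. There is a sequence of $(n,d,\lambda)$-graphs with $d=o(n)$ and $\lambda/d<\delta$ for which whp all components of $G[R]$ have size $o(n/d)$.
\end{enumerate}
\end{theorem}

For $c=1+\eps$ and $r=\lceil1/\eps\rceil$ we have $1/r\le\eps$ and $c(1-1/r)<1$. So, by (b), both parts of Theorem~\ref{thm:super} become false if $\eps/100$ is replaced by $\eps$.

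\begin{proof}
(a) With $k=1$, Lemma~\ref{lem:growth} gives whp
\[
a(x)\ge \frac{cx}{(1+cx)(1+c\delta)}-o(1).
\]
Since $c>1+c\delta$, the fraction exceeds $x$ for a small enough constant $x>0$. The stack then has size linear in $n$, and Lemma~\ref{lem:search}(b) applies.

(b) The example is a pseudo-random relative of the Hamming torus studied by Sivakoff \cite{Siv}. Let $q\ge2r$ be a prime tending to infinity, and fix $r$ distinct lines through the origin of $\mathbb F_q^2$. Join two distinct points of $\mathbb F_q^2$ if their difference lies on one of these lines. This is a Cayley graph with $n=q^2$ and $d=r(q-1)$. A nontrivial character is trivial on exactly one line through the origin, and sums to zero on each of the others. So its eigenvalue is $q-r$ or $-r$, and we may take $\lambda=q-r<\delta d$.

Every affine line in one of the $r$ directions is a clique, so consecutive edges of an induced path have different directions. Hence at most $d\,((1-\delta)d)^{\ell-1}$ induced paths of length $\ell\ge1$ start at any given vertex. Each lies in $R$ with probability $p^{\ell+1}$. Any two vertices of a component $C$ of $G[R]$ are joined by an induced path inside $R$, so
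\[
\E\sum_C|C|^2\ \le\ np\Big(1+c\sum_{\ell\ge1}\big(c(1-\delta)\big)^{\ell-1}\Big)=O(n/d).
\]
By Markov's inequality, whp every component has at most $(n/d)^{2/3}$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.

\bibitem{AC} N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, \emph{Discrete Math.} 72 (1988), 15--19.

\bibitem{AR} N. Alon and V. R\"odl, Sharp bounds for some multicolor Ramsey numbers, \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{DK} S. Diskin and M. Krivelevich, Site percolation on pseudo-random graphs, arXiv:2107.13326 (2021).

\bibitem{DKM} S. Diskin, M. Krivelevich and I. Markbreit, Supercritical site percolation on regular graphs, arXiv:2603.19038 (2026).

\bibitem{DKMZ} S. Diskin, M. Krivelevich, I. Markbreit and M. Zhukovskii, A large hole in pseudo-random graphs, arXiv:2505.23384 (2025).

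\bibitem{DGK} N. Dragani\'c, S. Glock and M. Krivelevich, Short proofs for long induced paths, arXiv:2106.08975 (2021).

\bibitem{Karp} R. M. Karp, The transitive closure of a random digraph, \emph{Random Structures Algorithms} 1 (1990), 73--93.

\bibitem{K} M. Krivelevich, The phase transition in site percolation on pseudo-random graphs, \emph{Electron. J. Combin.} 23(1) (2016), P1.12; arXiv:1404.5731.

\bibitem{KS} M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, \emph{Random Structures Algorithms} 43 (2013), 131--138.

\bibitem{NP} A. Nachmias and Y. Peres, The critical random graph, with martingales, \emph{Israel J. Math.} 176 (2010), 29--41.

\bibitem{Siv} D. Sivakoff, Emergence of a giant component in random site subgraphs of a $d$-dimensional Hamming torus, arXiv:1001.1007 (2010).

\bibitem{Suen} W. C. S. Suen, On large induced trees and long induced paths in sparse random graphs, \emph{J. Combin. Theory Ser. B} 56 (1992), 250--262.

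\end{thebibliography}
\end{document}
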